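\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Observation}{Observation}
\newtheorem{Fact}{Fact}
\newtheorem{Question}{Question}
\newtheorem{Claim}{Claim}

\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\edim}{\operatorname{e-dim}}

\begin{document}

\title{Finite-dimensional subsets of products of compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1979, Walsh constructed an infinite-dimensional compactum without one-dimensional subsets.
We show that this never happens in a product: any product of two compacta of positive dimension contains a connected one-dimensional $G_\delta$ set.
Moreover, a product of $n$ such compacta always has a subset of dimension $n-1$, while there are $n$ hereditarily infinite-dimensional continua whose product has no subset of dimension $n+1$ and no closed subset of dimension $n$.
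This answers three questions of Levin.
\end{abstract}

\section{Introduction}

Which dimensions occur among the subsets of a compact metric space?
In a space of finite dimension $n$, every number from $0$ to $n$ occurs.
In an infinite-dimensional space, all the positive integers can be missing.
Henderson \cite{Hen} constructed an infinite-dimensional compactum with no closed subset of finite positive dimension; such compacta are called {\em hereditarily infinite-dimensional}.
Walsh \cite{Walsh} then found one which has no subset of finite positive dimension at all.

Van Mill asked whether intermediate dimensions can be absent from all finite powers of a compactum.
Fedorchuk, Ivanov and van Mill \cite{FIvM} obtained a partial answer, outside the class of metrizable spaces, under the continuum hypothesis.
In the metrizable case, Levin \cite{Lev13} proved that for $n\geq 3$ a product of $n$ hereditarily infinite-dimensional compacta contains a closed subset of dimension $n-2$.
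In the other direction, he used the Dydak--Walsh compactum \cite{DW} to obtain such a product in which finite-dimensional subsets have dimension at most $n+1$, and finite-dimensional closed subsets have dimension at most $n$.

These bounds led Levin to five questions \cite[Problem 1.2]{Lev13}.
Must the product contain a closed subset of dimension $n-1$, or of dimension $n$?
Must it contain a subset of dimension $n-1$, of dimension $n$, or of dimension $n+1$?
His theorem gives no information on two factors, and he also asked whether a product of two compacta, or a square, can be hereditarily infinite-dimensional when its factors are \cite[Problem 1.3]{Lev13}.

We answer three of the five questions, and we settle the two-factor problem for arbitrary subsets: the square of an infinite-dimensional compactum never has Walsh's property.

\begin{Theorem}\label{thm:main}
Let $n\geq 2$.
\begin{enumerate}
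\item (Two factors) A product of two compacta of positive dimension contains a connected one-dimensional $G_\delta$ set.
\item (Lower bound) A product of $n$ compacta of positive dimension contains a subset of dimension $n-1$.
\item (Upper bound) There are hereditarily infinite-dimensional continua $X_1,\dots,X_n$ such that every finite-dimensional $G\subseteq X_1\times\dots\times X_n$ satisfies $\dim G\leq n$, and $\dim G\leq n-1$ if $G$ is closed.
\end{enumerate}
\end{Theorem}

Let us outline the proofs.
For (1) and (2), we need a finite-dimensional set which meets every member of a family of closed sets: partitions in (1), and intersections of $n-1$ partitions in (2).
We code the members of the family by the points $t$ of a Cantor set, and choose a point of the $t$-th member in the $t$-th fiber of a map onto this Cantor set.
This is the classical method of Mazurkiewicz and Knaster for producing totally disconnected sets of positive dimension (cf.\ \cite{RSW}).
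By itself it gives no upper bound on the dimension of the chosen set.
The new step is to make the choice {\em continuously}, so that the chosen points form a zero-dimensional set.
We show that this is possible for those members of the family which avoid one fixed finite-dimensional set.
The remaining members meet that set anyway.
The proof of (1) uses no algebraic topology, whereas the proof of (2) starts from a decomposition due to Levin.

For (3), we attach a different prime $p_i$ to each factor.
Once $p_i$ is inverted in the coefficients, $X_i$ can be replaced by a one-dimensional compactum.
Hence, at any given prime, at most one factor remains infinite-dimensional, and a parametrized form of Walsh's theorem shows that this factor contributes nothing.

The following parts of Levin's problems are not settled here.

\begin{Question}
Does a product of $n\geq 2$ hereditarily infinite-dimensional compacta always contain a {\em closed} subset of dimension $n-1$?
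(The case $n=2$ is \cite[Problem 1.3]{Lev13} as stated there.)
\end{Question}

\begin{Question}\label{q:two}
Does such a product always contain a subset of dimension $n$?
\end{Question}

\subsection{Preliminaries}

All spaces other than CW complexes are separable and metrizable, and maps are continuous.
A {\em compactum} is a compact space, and a {\em continuum} is a connected compactum with more than one point.
We put $\I=[-1,1]$, and we count the empty set as zero-dimensional.

We use the following results of classical dimension theory without comment; see Engelking \cite[Chapter 1]{Eng}.
A countable union of closed sets of dimension at most $k$ has dimension at most $k$.
A space has dimension at most $k$ if and only if it is a union of $k+1$ zero-dimensional sets.
Every subset lies in a $G_\delta$ set of the same dimension.
A space of finite dimension $k$ has closed subsets of all smaller dimensions.
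A compactum of positive dimension contains a continuum.

Let $f=(f_1,\dots,f_r)\colon Z\to\I^r$ be a map.
A map $\varphi=(\varphi_1,\dots,\varphi_r)\colon Z\to\R^r$ is {\em $f$-admissible} if $\varphi_i=f_i$ on $f_i^{-1}\{-1,1\}$ for every $i$.
The zero sets of $f$-admissible maps are exactly the sets $L_1\cap\dots\cap L_r$, where $L_i$ is a partition between $f_i^{-1}(-1)$ and $f_i^{-1}(1)$.
So the separation theorem takes the following form.

\begin{Fact}[{see \cite[Chapter 1]{Eng}}]\label{fact:sep}
Let $f\colon Z\to\I^r$ be a map.
If $G\subseteq Z$ and $\dim G<r$, then some $f$-admissible map has no zero in $G$.
\qed
\end{Fact}

Our continuous choices will come from the next lemma.

\begin{Lemma}\label{lem:select}
Let $\Omega$ be a Polish space and $D$ a zero-dimensional space.
Suppose that, for each $t\in D$, certain open subsets of $\Omega$ are called $t$-essential, and that the following hold.
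\begin{enumerate}
\item[(a)] $\Omega$ is $t$-essential, and so is every open superset of a $t$-essential set.
\item[(b)] Every $t$-essential set contains a point all of whose open neighborhoods are $t$-essential.
\item[(c)] For each open $O\subseteq\Omega$, the set $\{t\in D:O\text{ is $t$-essential}\}$ is open in $D$.
\end{enumerate}
Then there is a map $\sigma\colon D\to\Omega$ such that every open neighborhood of $\sigma(t)$ is $t$-essential.
\end{Lemma}

\begin{proof}
Let $\Phi(t)$ be the set of points all of whose open neighborhoods are $t$-essential.
It is closed.
By (a) and (b), it is nonempty, and an open set meets it if and only if that set is $t$-essential.
So (c) says that $\Phi$ is lower semicontinuous.
By Michael's zero-dimensional selection theorem \cite{Mich}, $\Phi$ has a continuous selection.
\end{proof}

\section{Proof of (1)}

\subsection{A zero-dimensional set meeting all rectangles}

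A {\em rectangle} in $X\times Y$ is a set $K\times L$, where $K\subseteq X$ and $L\subseteq Y$ are continua.
In the following construction, the two coordinates take turns recording the approximate position of each other.

\begin{Lemma}\label{lem:rect}
For any compacta $X$ and $Y$, there is a zero-dimensional set $T_0\subseteq X\times Y$ which meets every rectangle.
\end{Lemma}

\begin{proof}
Fix $\varepsilon>0$.
Let $\mathcal{K}$ be the space of all pairs $(K,L)$ of continua $K\subseteq X$, $L\subseteq Y$ of diameter at least $\varepsilon$.
It is compact in the Hausdorff metric.
By the countable sum theorem, it is enough to find a compact zero-dimensional set meeting $K\times L$ for all $(K,L)\in\mathcal{K}$.

A {\em window} in $Y$ is a triple $(O,g,J)$, where $O\subseteq Y$ is open, $g\colon Y\to\R$ is a map, and $J$ is a nonempty open interval.
A continuum $L$ {\em fills} the window if $J\subseteq g[L\cap O]$.
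Windows in $X$ are defined in the same way.
We have the following in either space.

\begin{enumerate}
\item[$(*)$] Suppose that a continuum $L$ of diameter at least $\varepsilon$ meets an open set $O'$.
Then there is a window $(O,g,J)$, with $O\subseteq O'$ as small as we wish, which is filled by all continua of diameter at least $\varepsilon$ that are sufficiently close to $L$.
\end{enumerate}

Indeed, take $y\in L\cap O'$ and a small $r<\varepsilon/2$.
Let $O$ be the open ball $B(y;r)$, and put $g=d(\cdot,y)$ and $J=(r/2,r)$.
A continuum of diameter at least $\varepsilon$ is not contained in $O$.
So, if it meets $B(y;r/2)$, it fills the window.

An {\em $X$-state} consists of a compact set $\mathcal{D}\subseteq\mathcal{K}$, a window $(O,f,J)$ in $X$, and an open set $O'\subseteq Y$, such that for all $(K,L)\in\mathcal{D}$, the continuum $K$ fills the window and $L$ meets $O'$.
Its {\em box} is the closure of $O\times O'$.
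We define {\em $Y$-states} symmetrically.
By $(*)$ and compactness, $\mathcal{K}$ is covered by the sets $\mathcal{D}$ of finitely many $X$-states.
So it suffices to deal with one $X$-state.

Given an $X$-state and $\delta>0$, use $(*)$ to write $\mathcal{D}$ as a finite union of compact sets $\mathcal{D}_l$, each with a window $(O'_l,g_l,J'_l)$ in $Y$ which is filled by $L$ for all $(K,L)\in\mathcal{D}_l$.
We may require that $O'_l\subseteq O'$ and that $O'_l$ has diameter less than $\delta$.
Choose nonempty open intervals $J_l\subseteq J$ with pairwise disjoint closures, and put $O_l=O\cap f^{-1}[J_l]$.
For every $(K,L)\in\mathcal{D}$, the continuum $K$ meets every $O_l$.
Thus $\mathcal{D}_l$, $(O'_l,g_l,J'_l)$ and $O_l$ form a $Y$-state.
The boxes of these states are pairwise disjoint and lie in the original box.
In the same way, a $Y$-state splits into finitely many $X$-states.

Iterate the splitting, with $\delta=2^{-k}$ at step $k$, and let $S_k$ be the union of the boxes obtained at that step.
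These boxes are pairwise disjoint, and their diameters tend to $0$ as $k\to\infty$, since the two sides are shrunk alternately.
Hence $S=\bigcap_kS_k$ is compact and zero-dimensional.
For $(K,L)\in\mathcal{D}$, the rectangle $K\times L$ meets every $S_k$, and therefore it meets $S$.
\end{proof}

\subsection{Bisection}

We recall three classical results on hereditarily indecomposable continua.

\begin{Fact}\label{fact:hi}
\leavevmode
\begin{enumerate}
\item[(a)] {\rm (Bing \cite{Bing})} Every compactum of dimension at least two contains a hereditarily indecomposable continuum.
\item[(b)] {\rm (Kelley \cite{Kel})} Let $X$ be a hereditarily indecomposable continuum with a Whitney map $\mu$ such that $\mu(X)=1$.
For $x\in X$ and $s\in[0,1]$, there is exactly one compact connected set $K(x,s)\ni x$ with $\mu(K(x,s))=s$.
It increases with $s$ and depends continuously on $(x,s)$.
\item[(c)] {\rm (Mazurkiewicz \cite{Maz})} An indecomposable continuum contains a Cantor set which meets each composant in at most one point.
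\qed
\end{enumerate}
\end{Fact}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Let $X$ and $Y$ be the factors.
If one of them is one-dimensional, then it contains a one-dimensional continuum and we are done.
Otherwise, by Fact \ref{fact:hi} (a), we may assume that both are hereditarily indecomposable continua.
Let $K(x,s)\subseteq X$ and $L(y,s)\subseteq Y$ be as in Fact \ref{fact:hi} (b).
Put $Z=X\times Y$, and take $T_0\subseteq Z$ from Lemma \ref{lem:rect}.

Choose pairwise disjoint Cantor sets $C_1,C_2,\dots$ inside a Cantor set given by Fact \ref{fact:hi} (c) for $X$.
For $t\in C_k$, put $K_t=K(t,1-2^{-k})$.
The continua $K_t$ lie in different composants, so they are pairwise disjoint.
Hence the sets $P_k=\bigcup_{t\in C_k}K_t\times Y$ are compact and pairwise disjoint.
The function $\pi_k\colon P_k\to C_k$ which sends $K_t\times Y$ to $t$ has a compact graph, so it is continuous.

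Fix $k\geq 1$.
Take a universal pair of open sets $\mathbf{U},\mathbf{V}\subseteq C_k\times Z$; that is, every pair of open subsets of $Z$ is the pair of sections $(U_t,V_t)$ for some $t\in C_k$.
A rectangle is {\em $t$-mixed} if it lies in $K_t\times Y$ and meets both $U_t$ and $V_t$.
Define
\[D_k=\{t\in C_k:U_t\cap V_t=\emptyset,\ T_0\subseteq U_t\cup V_t,\text{ and $K_t\times Y$ is $t$-mixed}\}.\]

\begin{Claim}\label{claim:bisect}
For $t\in D_k$, every $t$-mixed rectangle contains $t$-mixed rectangles of arbitrarily small diameter.
\end{Claim}

\begin{proof}
Let $R$ be $t$-mixed.
For a sufficiently small $s>0$, all the rectangles $R_z=K(x,s)\times L(y,s)$ with $z=(x,y)\in R$ are contained in $R$ and are as small as required.
The sets
\[\{z\in R:R_z\cap U_t\neq\emptyset\}\quad\text{and}\quad\{z\in R:R_z\cap V_t\neq\emptyset\}\]
are nonempty and open in $R$.
They cover $R$, because each $R_z$ meets $T_0$.
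Since $R$ is connected, they have a common point $z$, and $R_z$ is $t$-mixed.
\end{proof}

For $t\in D_k$, call an open set $O\subseteq Z$ {\em $t$-essential} if it contains a $t$-mixed rectangle.
We check the conditions of Lemma \ref{lem:select}.
Condition (a) is clear.
For (b), use Claim \ref{claim:bisect} to obtain a decreasing sequence of $t$-mixed rectangles in $O$ which shrinks to a point.

For (c), let $K\times L\subseteq O$ be $t$-mixed, and let $t_j\to t$ in $D_k$.
Write $K=K(x,s)$, where $x\in K_t$ and $0<s\leq 1-2^{-k}$, and choose $x_j\in K_{t_j}$ converging to $x$.
Then $K(x_j,s)\subseteq K_{t_j}$ and $K(x_j,s)\to K$.
Since $O$, $\mathbf{U}$ and $\mathbf{V}$ are open, $K(x_j,s)\times L$ is a $t_j$-mixed rectangle in $O$ for all large $j$.

Let $\sigma_k\colon D_k\to Z$ be the resulting map.
Every neighborhood of $\sigma_k(t)$ meets $K_t\times Y$, $U_t$ and $V_t$.
Consequently,
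\[\sigma_k(t)\in(K_t\times Y)\setminus(U_t\cup V_t).\]
In particular, $\pi_k\circ\sigma_k$ is the identity, so $T_k=\sigma_k[D_k]$ is homeomorphic to $D_k$.
As the sets $P_k$ are closed and disjoint, each $T_k$ is closed in $T=\bigcup_{k\geq 1}T_k$.
Therefore $T$ is zero-dimensional, and $G=T_0\cup T$ has dimension at most one.

Suppose that $G$ is disconnected.
Then $G\subseteq U\cup V$ for some disjoint nonempty open sets $U,V\subseteq Z$.
Since $K(x,s)\to X$ uniformly in $x$ as $s\to 1$, there is $k$ such that $K_t\times Y$ meets both $U$ and $V$ for every $t\in C_k$.
Choose $t\in C_k$ with $(U_t,V_t)=(U,V)$.
Then $t\in D_k$ and $\sigma_k(t)\in G\setminus(U\cup V)$, a contradiction.

So $G$ is connected.
It is dense in $Z$, because every nonempty open set contains a rectangle.
Hence $\dim G=1$, and any one-dimensional $G_\delta$ subset of $Z$ containing $G$ is connected.
\end{proof}

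\section{Proof of (2)}

\subsection{Extension dimension}

Cohomology means \v{C}ech (equivalently, Alexander--Spanier) cohomology; see \cite{Bre,Spa}.
We write $\dim_\Gamma X\leq k$ if $H^q(X,F;\Gamma)=0$ for all $q>k$ and all closed $F\subseteq X$.
By Alexandroff's theorem, $\dim X=\dim_\Z X$ whenever $X$ is finite-dimensional.

For a CW complex $K$, we write $\edim X\leq K$ if every map from a closed subset of $X$ to $K$ extends over $X$.
This property passes to subspaces and to countable unions of closed sets, and $\edim X\leq\Sp^k$ means that $\dim X\leq k$.
We denote the join by $K*L$, a Moore space by $M(\Gamma,k)$, the cyclic group of order $p$ by $\Z_p$, and the group $\Z[1/p]/\Z$ by $\Z_{p^\infty}$.

\begin{Fact}\label{fact:ext}
Let $X$ be a compactum, and let $K$ and $L$ be countable CW complexes.
\begin{enumerate}
\item[(a)] {\rm (Dranishnikov \cite{Dr96})} If $\edim X\leq K*L$, then $X=A\cup B$ with $\edim A\leq K$ and $\edim B\leq L$.
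\item[(b)] {\rm (Dydak \cite{Dyd})} If $X=A\cup B$ with $\edim A\leq K$ and $\edim B\leq L$, then $\edim X\leq K*L$.
\item[(c)] {\rm (Olszewski \cite{Ols})} Every $A\subseteq X$ with $\edim A\leq K$ lies in a $G_\delta$ set with the same property.
\item[(d)] {\rm (Dranishnikov \cite{Dr91})} If $\edim X\leq K$, then $\dim_{H_k(K)}X\leq k$ for all $k\geq 1$.
\qed
\end{enumerate}
\end{Fact}

The next lemma is contained in the proof of \cite[Theorem 1.1]{Lev13}.
It takes the place of Lemma \ref{lem:rect}.

\begin{Lemma}[Levin]\label{lem:levin}
Let $X_1,\dots,X_n$ be compacta of positive dimension, where $n\geq 2$.
Then there are a prime $p$, continua $Y_i\subseteq X_i$, and a finite-dimensional set $A\subseteq Y=Y_1\times\dots\times Y_n$ such that $\dim_{\Z_p}B\leq 1$ for every compact $B\subseteq Y\setminus A$.
\end{Lemma}

\begin{proof}
For all primes $p$ with at most one exception, $X_i$ contains a continuum $Y_i$ with $\edim Y_i\leq M(\Z_p,1)$ and $\edim Y_i\leq M(\Z_{p^\infty},1)$.
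If $X_i$ is hereditarily infinite-dimensional, this is \cite[Proposition 2.7]{Lev13}.
Otherwise $X_i$ contains a one-dimensional continuum $Y_i$, and then $\edim Y_i\leq K$ for every connected CW complex $K$.
Fix a prime $p$ which works for all $i$.

By \cite{Lev00}, compacta with $\edim X\leq K$ and $\edim X'\leq L$ satisfy $\edim(X\times X')\leq K*L$, for countable $K$ and $L$.
The join of $M(\Z_p,1)$ with $n-1$ copies of $M(\Z_{p^\infty},1)$ is homotopy equivalent to $M(\Z_p,3n-2)\simeq\Sp^{3n-4}*M(\Z_p,1)$.
So, by Fact \ref{fact:ext} (a), there is $A\subseteq Y$ with $\dim A\leq 3n-4$ and $\edim(Y\setminus A)\leq M(\Z_p,1)$.
Now apply Fact \ref{fact:ext} (d).
\end{proof}

\subsection{The Gysin map of a zero set}

In the rest of this section, the coefficients are $\Z_p$.
For an open subset $O$ of a compactum $Z$, we identify $H^*_c(O)$ with $H^*(Z,Z\setminus O)$.
The orientation class in $H^r(\I^r,\partial\I^r)$ is denoted by $[\I^r]$.

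Let $\varphi\colon Z\to\R^r$ be a map with zero set $B$.
We recall the construction of the Gysin homomorphism
\[\lambda\colon H^j_c(B\cap O)\to H^{j+r}_c(O).\]
By continuity of \v{C}ech cohomology, a class $\gamma\in H^j(B,B\setminus O)$ extends to $\tilde\gamma\in H^j(N,N\setminus O)$ for some closed neighborhood $N$ of $B$.
Choose an open set $V$ with $B\subseteq V\subseteq N$.
Let $\theta\in H^r(N,N\setminus V)$ be the pullback under $\varphi$ of the orientation class of $(\R^r,\R^r\setminus\{0\})$.
Then $\lambda(\gamma)$ is the image in $H^{j+r}_c(O)$ of
\[\theta\smile\tilde\gamma\in H^{j+r}(N,N\setminus(V\cap O))=H^{j+r}_c(V\cap O).\]
This image does not change when $V$ and $N$ are shrunk, and any two extensions of $\gamma$ agree on a smaller neighborhood.
So $\lambda$ is well defined.

By naturality of the cup product, $\lambda$ commutes with enlarging $O$ and with restricting to a closed subset of $Z$.
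Moreover, the class computed from $(N,V,\tilde\gamma)$ is unchanged under any homotopy of $\varphi$ which has no zeros outside $V$.

\begin{Observation}\label{obs:gysin}
Let $f\colon Z\to\I^r$ be a map, and let $\varphi$ be $f$-admissible with zero set $B$.
Let $W\subseteq Z$ be open, $\xi\in H^j(Z,Z\setminus W)$, and $\Omega=W\setminus f^{-1}[\partial\I^r]$.
Then $B\cap\Omega=B\cap W$, and
\[\lambda(\xi|_B)=f^*[\I^r]\smile\xi\quad\text{in }H^{j+r}_c(\Omega).\]
\end{Observation}

\begin{proof}
The straight-line homotopy between $\varphi$ and $f$ has no zeros on $f^{-1}[\partial\I^r]$.
So we can take $N$ disjoint from this set and put $\tilde\gamma=\xi|_N$.
The class $\theta$ is the restriction of the corresponding class in $H^r(Z,Z\setminus V)$.
By the same homotopy, the image of the latter in $H^r(Z,f^{-1}[\partial\I^r])$ is $f^*[\I^r]$.
\end{proof}

\subsection{Choosing a zero continuously}

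\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Take $p$, $Y_1,\dots,Y_n$ and $A$ from Lemma \ref{lem:levin}.
It suffices to find a finite-dimensional set $G\subseteq Y$ with $\dim G\geq n-1$.

For a map $g\colon P\to\I$ on a compactum, the exact sequence of the pair $(P,g^{-1}[\partial\I])$ shows that $g^*[\I]=0$ if and only if some clopen subset of $P$ contains $g^{-1}(1)$ and misses $g^{-1}(-1)$.
Choose surjections $f_i\colon Y_i\to\I$.
Since $Y_i$ is connected, $f_i^*[\I]\neq 0$.
By the K\"unneth formula, $\dim Y\geq n$.
So we may take $G=Y$ if every $Y_i$ is one-dimensional.

Assume from now on that $\dim Y_n\geq 2$.
By the Eilenberg--Otto theorem \cite[Chapter 1]{Eng}, there are maps $g,h\colon Y_n\to\I$ such that every partition between $g^{-1}(-1)$ and $g^{-1}(1)$ meets every partition between $h^{-1}(-1)$ and $h^{-1}(1)$.
For $-1<t<1$, the class $g^*[\I]$ is nonzero on $h^{-1}(t)$.
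Indeed, a clopen splitting of $h^{-1}(t)$ as above would give a partition between $g^{-1}(-1)$ and $g^{-1}(1)$ which misses $h^{-1}(t)$.

Fix a Cantor set $C\subseteq(-1,1)$.
For $\Delta\subseteq C$, put
\[Z_\Delta=Y_1\times\dots\times Y_{n-1}\times h^{-1}[\Delta],\]
and write $Z=Z_C$ and $Z_t=Z_{\{t\}}$.
We regard $f=(f_1,\dots,f_{n-1})$ and $g$ as maps on $Z$, and put $\Omega=Z\setminus(f,g)^{-1}[\partial\I^n]$.
By the K\"unneth formula,
\begin{equation}\label{eq:kunneth}
f^*[\I^{n-1}]\smile g^*[\I]\neq 0\quad\text{in }H^n_c(\Omega\cap Z_t),\text{ for every }t\in C.
\end{equation}

The group $H^n_c(\Omega)$ is countable.
For each of its elements $u$, the set $\{t\in C:u|_{Z_t}=0\}$ is open by continuity, so its boundary is nowhere dense in $C$.
Choose a copy $D_0\subseteq C$ of $\N^\N$ which avoids all these boundaries.
Then, for $u\in H^n_c(\Omega)$ and $t\in D_0$,
\begin{equation}\label{eq:stable}
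u|_{Z_t}\neq 0\ \text{ implies }\ u|_{Z_s}\neq 0\text{ for all $s\in C$ near $t$}.
\end{equation}

The $f$-admissible maps $Z\to\R^{n-1}$ form a nonempty Polish space in the uniform metric.
Let $t\mapsto\varphi_t$ be a continuous surjection from $D_0$ onto this space.
Put
\[B_t=Z_t\cap\varphi_t^{-1}(0),\qquad D=\{t\in D_0:B_t\cap A=\emptyset\}.\]
For $t\in D$, call an open set $O\subseteq\Omega$ {\em $t$-essential} if the composition
\[\lambda_t^O\colon H^1_c(B_t\cap O)\to H^1_c(B_t\cap\Omega)\to H^n_c(Z_t\cap\Omega)\]
is nonzero, where the second arrow is the Gysin map of $\varphi_t|_{Z_t}$.

\begin{Claim}
The conditions of Lemma \ref{lem:select} are satisfied.
\end{Claim}

\begin{proof}
(a) The set $\Omega$ is $t$-essential by (\ref{eq:kunneth}) and Observation \ref{obs:gysin}, applied on $Z_t$ with $\xi=g^*[\I]$.
The assertion about supersets is immediate.

(b) Since $B_t$ misses $A$, we have $\dim_{\Z_p}B_t\leq 1$.
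So $H^2_c$ vanishes on all open subsets of $B_t$.
By the Mayer--Vietoris sequence, the map
\[H^1_c(B_t\cap O_1)\oplus H^1_c(B_t\cap O_2)\to H^1_c(B_t\cap(O_1\cup O_2))\]
is onto for all open sets $O_1$ and $O_2$.
Also, $H^1_c$ commutes with directed unions of open sets.
Therefore a union of open sets none of which is $t$-essential is not $t$-essential.
If (b) failed for a $t$-essential set $O$, then $O$ would be such a union.

(c) Suppose that $\lambda_t^O(\gamma)\neq 0$.
Extend $\gamma$ to $\tilde\gamma\in H^1(N,N\setminus O)$, where $N$ is a closed neighborhood of $B_t$ in the whole space $Z$, and let $V$ be the interior of $N$.
By compactness, $t$ has a clopen neighborhood $\Delta$ in $C$ such that $\varphi_t$ has no zeros on $Z_\Delta\setminus V$.
Apply the Gysin construction on $Z_\Delta$ to $\varphi_t$ and the restrictions of $N$, $V$ and $\tilde\gamma$.
It gives an element of $H^n_c(Z_\Delta\cap O)$; let $u$ be its image in $H^n_c(\Omega)$.
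Then $u|_{Z_t}=\lambda_t^O(\gamma)\neq 0$.

If $s\in D\cap\Delta$ is close enough to $t$, then the straight-line homotopy between $\varphi_s$ and $\varphi_t$ has no zeros on the compact set $Z_\Delta\setminus V$.
Hence $B_s\subseteq V$ and $\lambda_s^O(\tilde\gamma|_{B_s})=u|_{Z_s}$.
By (\ref{eq:stable}), this class is nonzero for all $s\in D$ near $t$.
\end{proof}

Let $\sigma\colon D\to\Omega$ be given by Lemma \ref{lem:select}.
Every $t$-essential set meets the closed set $B_t$, so $\sigma(t)\in B_t\subseteq Z_t$.
Thus $t$ is recovered continuously from $\sigma(t)$, and $\sigma[D]$ is zero-dimensional.
It follows that $G=(A\cap Z)\cup\sigma[D]$ is finite-dimensional.

Every $f$-admissible map is $\varphi_t$ for some $t\in D_0$.
If $t\notin D$, then it has a zero in $A\cap Z$.
If $t\in D$, then it vanishes at $\sigma(t)$.
In either case it has a zero in $G$, so $\dim G\geq n-1$ by Fact \ref{fact:sep}.
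\end{proof}

\section{Proof of (3)}

\subsection{Walsh's theorem with a parameter}

Let $Q=\prod_{k\geq 1}\I$ be the Hilbert cube.
R.~Pol showed that one can remove countably many zero-dimensional sets from a compactum so that what remains has no one-dimensional subset (see \cite[Section 3 (D)]{PR} and the reference given there).
We need a version of this with a zero-dimensional parameter.
The proof follows Walsh's idea \cite{Walsh} of reserving a level for each possible counterexample.
The coding of the parameter is modeled on relativization in the continuous degrees \cite{Mil,KP}.

\begin{Lemma}\label{lem:walsh}
There is a set $E\subseteq Q$, which is a countable union of zero-dimensional sets, such that every finite-dimensional subset of $2^\N\times(Q\setminus E)$ is zero-dimensional.
\end{Lemma}

\begin{proof}
Fix pairs $(A_j,B_j)_{j\in\N}$ of disjoint closed subsets of $Q$ such that, whenever $O$ is open and $x\in O$, we have $x\in A_j$ and $Q\setminus O\subseteq B_j$ for some $j$.
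Consider the families $(u_{ij})_{i,j\in\N}$ of maps $u_{ij}\colon 2^\N\times Q\to\R$ such that $u_{ij}=-1$ on $2^\N\times A_j$ and $u_{ij}=1$ on $2^\N\times B_j$.
They form a nonempty Polish space.
Let $w\mapsto(u^w_{ij})$ be a continuous surjection from $\N^\N$ onto it.
For each open interval $J\subseteq\I$ with rational endpoints, fix an embedding $e_J\colon\N^\N\times 2^\N\to J$.

Let $E_{k,J,i}$ be the set of all $x\in Q$ such that, for some $(w,c)\in\N^\N\times 2^\N$,
\[x_k=e_J(w,c)\quad\text{and}\quad u^w_{ij}(c,x)\neq 0\text{ for all }j.\]
On this set, $(w,c)$ is a continuous function of $x$.
So, for each $j$, the condition $u^w_{ij}(c,x)<0$ defines a clopen subset of $E_{k,J,i}$ which contains $A_j\cap E_{k,J,i}$ and misses $B_j$.
Thus $E_{k,J,i}$ is zero-dimensional.
Let $E$ be the union of all these sets.

Now let $G\subseteq 2^\N\times(Q\setminus E)$ be finite-dimensional, and write $G=\bigcup_iG_i$ with each $G_i$ zero-dimensional.
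By the separation theorem, there is $w$ such that $u^w_{ij}$ has no zero in $G_i$, for all $i$ and $j$.
If $(c,x)\in G_i$ and $x_k=e_J(w,c)$, then $x\in E_{k,J,i}$, which is impossible.
Hence
\[\{(c,x)\in G:x_k<e_J(w,c)\}\]
is clopen in $G$ for all $k$ and $J$.
These sets, their complements, and the preimages of the clopen subsets of $2^\N$ generate the topology of $G$.
\end{proof}

\subsection{The factors}

For a prime $p$, let $K_p$ be the mapping telescope of the sequence $\Sp^1\to\Sp^1\to\cdots$ of maps of degree $p$.
It is a Moore space $M(\Z[1/p],1)$.
There is a class $\iota\in H^1(K_p;\Z[1/p])$ which restricts to the orientation class of the first circle $\Sp^1\subseteq K_p$.

\begin{Lemma}\label{lem:factor}
For each prime $p$, there is a continuum $X\subseteq Q\setminus E$ with $\edim X\leq K_p$.
\end{Lemma}

\begin{proof}
Write $E=\bigcup_{l\geq 1}E_l$ with each $E_l$ zero-dimensional.
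Let $L_l$ be a partition in $Q$ between the faces $x_{l+3}=-1$ and $x_{l+3}=1$ which misses $E_l$.
Put $Y=\bigcap_lL_l\subseteq Q\setminus E$.

Consider $\xi=(x_1,x_2,x_3)^*[\I^3]$, with coefficients in $\Z_p$.
For each $r$, the set $L_1\cap\dots\cap L_r$ is the zero set of an $f$-admissible map, where $f=(x_4,\dots,x_{r+3})$.
Since $f^*[\I^r]\smile\xi\neq 0$, Observation \ref{obs:gysin} shows that $\xi$ is nonzero on $L_1\cap\dots\cap L_r$.
By continuity, $\xi$ is nonzero on $Y$.
So $\dim_{\Z_p}Y\geq 3$.

The join $K_p*M(\Z_p,1)$ is simply connected and acyclic, hence contractible.
By Fact \ref{fact:ext} (a) and (c), we can write $Y=A\cup B$, where $A$ is $\sigma$-compact, $\edim A\leq K_p$, and $\edim B\leq M(\Z_p,1)$.
If $A$ were zero-dimensional, then Fact \ref{fact:ext} (b) would give $\edim Y\leq\Sp^0*M(\Z_p,1)$, and so $\dim_{\Z_p}Y\leq 2$ by Fact \ref{fact:ext} (d).
Therefore $A$ contains a compactum of positive dimension, and hence a continuum.
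\end{proof}

The next lemma supplies the one-dimensional substitute for such a factor.

\begin{Lemma}\label{lem:support}
Let $X$ be a compactum with $\edim X\leq K_p$.
Then there are a compact set $M\subseteq X\times(\I^2\setminus\partial\I^2)$ with $\dim M\leq 1$ and a class
\[\tau\in H^2\bigl(X\times\I^2,(X\times\I^2)\setminus M;\Z[1/p]\bigr)\]
whose image in $H^2(X\times\I^2,X\times\partial\I^2;\Z[1/p])$ is the pullback of $[\I^2]$.
\end{Lemma}

\begin{proof}
We first recall why $\edim X\leq K$ implies $\edim(X\times\I)\leq\Sp^0*K$.
Take a countable dense set of maps $X\to\R$, and let $F$ be the part of $X\times\I$ covered by their graphs.
Then $\edim F\leq K$ by the countable sum theorem.
The sets $\{(x,r):u(x)<r<v(x)\}$, with $u$ and $v$ in the dense set, form a base of $X\times\I$ and have their boundaries in $F$.
So the complement of $F$ is zero-dimensional, and Fact \ref{fact:ext} (b) applies.

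Using this twice, we get $\edim(X\times\I^2)\leq\Sp^1*K_p$.
By Fact \ref{fact:ext} (a), $X\times\I^2=A\cup B$ with $\dim A\leq 1$ and $\edim B\leq K_p$.
Put
\[N=X\times\bigl(\I^2\setminus(-\tfrac12,\tfrac12)^2\bigr),\qquad N_0=X\times\bigl(\I^2\setminus[-\tfrac12,\tfrac12]^2\bigr).\]
Let $\rho\colon N\to\partial\I^2=\Sp^1\subseteq K_p$ be the radial projection, and extend $\rho|_{N\cap B}$ over $B$.
Together with $\rho|_{N_0}$, this gives a function from $S=N_0\cup B$ to $K_p$.
It is clearly continuous at the points of $N_0$ and of $B\setminus N$.
It is also continuous at the points of $B\cap N$, since its restrictions to $B$ and to $N\cap S$ are continuous.

Pull $\iota$ back to $S$.
Every subset of a metrizable space is taut \cite[Section 6.6]{Spa}, so this class extends to $a\in H^1(U;\Z[1/p])$ for some open set $U\supseteq S$.
Put $M=(X\times\I^2)\setminus U\subseteq A$, and let $\tau$ be the coboundary of $a$.
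On $X\times\partial\I^2$, the class $a$ is the pullback of the orientation class of $\partial\I^2$.
Hence $\tau$ has the required image.
\end{proof}

\subsection{Cohomology of finite-dimensional subsets}

Fix distinct primes $p_1,\dots,p_n$.
Let $X_i$ be the continuum given by Lemma \ref{lem:factor} for $p_i$, and take $M_i$ and $\tau_i$ from Lemma \ref{lem:support}.
By Lemma \ref{lem:walsh}, $X_i$ has no subset of finite positive dimension.
In particular, it is hereditarily infinite-dimensional.
Put
\[m_i=\prod_{j\neq i}p_j,\qquad\Lambda_i=\Z[1/m_i].\]

\begin{Lemma}\label{lem:vanish}
Let $G\subseteq X_1\times\dots\times X_n$ be finite-dimensional.
Then $\dim_\Gamma G\leq n-1$ for every $i$ and every $\Lambda_i$-module $\Gamma$.
\end{Lemma}

\begin{proof}
Put $R=\prod_{j\neq i}X_j$ and $k=2n-2$.
We regard $M=\prod_{j\neq i}M_j$ as a compact subset of $R\times\I^k$.
It misses $R\times\partial\I^k$, and $\dim M\leq n-1$.
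The cross product of the classes $\tau_j$ for $j\neq i$ is a class
\[\tau\in H^k\bigl(R\times\I^k,(R\times\I^k)\setminus M;\Lambda_i\bigr),\]
which maps to the pullback of $[\I^k]$.

View $G$ as a subset of $X_i\times R$.
Put $P=G\times\I^k$, $\partial P=G\times\partial\I^k$, and
\[\tilde G=\{(x,r,v)\in P:(r,v)\in M\}.\]
This set is closed in $P$, misses $\partial P$, and is finite-dimensional.
It is also a subset of $X_i\times M$.
Now $M$ is a union of $n$ zero-dimensional sets, each of which embeds in $2^\N$.
By Lemma \ref{lem:walsh}, the part of $\tilde G$ over each of them is zero-dimensional.
Hence $\dim\tilde G\leq n-1$.

Let $F\subseteq G$ be closed, $q\geq n$, and $c\in H^q(G,F;\Gamma)$.
Put $P_F=F\times\I^k$.
Let $c'\in H^q(P,P_F;\Gamma)$ be the pullback of $c$, and let $o\in H^k(P,\partial P;\Lambda_i)$ be the pullback of $[\I^k]$.
Since $q>\dim\tilde G$, the class $c'$ vanishes on $(\tilde G,\tilde G\cap P_F)$.
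By tautness, it vanishes on $(N,N\cap P_F)$ for some closed neighborhood $N$ of $\tilde G$ in $P$, which we may take disjoint from $\partial P$.
So $c'$ comes from $H^q(P,N\cup P_F;\Gamma)$.

Let $N'$ be the complement in $P$ of the interior of $N$.
Then $\partial P\subseteq N'\subseteq P\setminus\tilde G$.
Pulling back $\tau$, we see that $o$ comes from $H^k(P,N';\Lambda_i)$.
The closed sets $N\cup P_F$ and $N'$ cover $P$, and therefore
\[c'\smile o=0\quad\text{in }H^{q+k}(P,P_F\cup\partial P;\Gamma).\]
But $c\mapsto c'\smile o$ is the $k$-fold suspension isomorphism.
Thus $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Let $G\subseteq X_1\times\dots\times X_n$ be finite-dimensional, and let $F$ be closed in $G$.
Consider the exact sequence
\[0\to\Z\to\Lambda_1\to\bigoplus_{j=2}^n\Z_{p_j^\infty}\to 0.\]
Since $m_j$ is prime to $p_j$, the group $\Z_{p_j^\infty}$ is a $\Lambda_j$-module.
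By Lemma \ref{lem:vanish}, the cohomology of $(G,F)$ with coefficients in $\Lambda_1$ or in $\Z_{p_j^\infty}$ vanishes in all degrees $q\geq n$.
The long exact coefficient sequence gives $H^q(G,F;\Z)=0$ for $q\geq n+1$.
Hence $\dim G=\dim_\Z G\leq n$.

Suppose in addition that $G$ is compact.
Then, for $q\geq n$ and every $i$,
\[H^q(G,F;\Z)\otimes\Lambda_i=H^q(G,F;\Lambda_i)=0.\]
So each element of $H^q(G,F;\Z)$ is annihilated by a power of every $m_i$.
The numbers $m_1,\dots,m_n$ have no common prime factor, so $H^q(G,F;\Z)=0$.
Hence $\dim G\leq n-1$.
\end{proof}

We close with a consequence for Question \ref{q:two}.
For every prime $p$, the localization $\Z_{(p)}$ is a module over some $\Lambda_i$.
By Lemma \ref{lem:vanish}, an $n$-dimensional subset $G$ of our product would satisfy $\dim_{\Z_{(p)}}G\leq n-1$ for all $p$.
A positive answer would therefore produce a set violating Bockstein's formula $\dim_\Z G=\sup_p\dim_{\Z_{(p)}}G$, which holds for all compacta.

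\end{document}
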